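\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oB}{\overline{B}}

\begin{document}

\title[Non-singular Ricci flows of finite volume]
{A short proof of the structure theorem for non-singular Ricci flows of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Zhang and Zhang showed that a noncompact $4$-manifold carrying a
complete non-singular normalized Ricci flow of finite volume has nonnegative
Euler characteristic number. They also showed that, when this number is not
zero, finitely many negative Einstein limits capture all of the volume along
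a sequence of times. We give a short proof, which also yields their
convergence theorem in every dimension. The blow-up analysis and the theory of
shrinking solitons are replaced by a sum of reduced volumes along one geodesic.
A single differential inequality produces the Einstein limits, and the thin
part is handled by doubling it.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton \cite{H99} proved that a closed $3$-manifold is geometrizable if it
carries a \textit{non-singular} solution of the normalized Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=-2Ric+\frac{2r}{n}g,\qquad
r=\frac{1}{\Vol(g)}\int_MR\,dv,
\end{equation}
that is, a solution on $[0,\infty)$ whose curvature is bounded uniformly in
space and time. Fang, Zhang and Zhang studied such solutions in higher
dimensions, first on closed manifolds \cite{FZZ1} and then on noncompact
manifolds of finite volume \cite{FZZ2}. Related results for noncollapsed flows
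of infinite volume are due to Q. S. Zhang \cite{Zh}.

The purpose of this paper is to give a simpler proof of the main results of
\cite{FZZ2}. Manifolds carrying a flow are assumed connected and of dimension
$n\ge2$. A solution \textit{collapses along a subsequence} if
$\sup_x\inj(x,g(t_k))\to0$ for some times $t_k\to\infty$.

\begin{theorem}\label{t1}
Let $g(t)$ be a complete non-singular solution of \eqref{flow} with finite
volume on a noncompact $n$-manifold $M$. Unless it collapses along a
subsequence, there are $t_k\to\infty$ and $p_k\in M$ such that
$(M,g(t_k),p_k)$ converges smoothly to a complete negative Einstein manifold.
\end{theorem}

In dimension $4$, the \textit{Euler characteristic number} is the
Gauss-Bonnet-Chern integral
\begin{equation}\label{chi}
\chi(M)=\int_M\cP\,dv_{g(0)},\qquad
\cP=\frac1{8\pi^2}\Big(\frac{R^2}{24}+\frac14|W|^2-\frac12|Ric^o|^2\Big).
\end{equation}
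Here $W$ is the Weyl tensor, $Ric^o$ is the trace free Ricci tensor, and the
norms are tensor norms. The argument of \cite{FZZ2} also starts from this
identity. We shall see that the integral is an integer, is constant along the
flow, and is the usual Euler characteristic of each member of a suitable
compact exhaustion of $M$. It equals the homological Euler characteristic of
$M$ whenever the Gauss-Bonnet-Chern theorem holds for $g(0)$, for instance for
fibred cusp ends \cite{DW}. For a general metric of bounded curvature and
finite volume, the homological invariant can be undefined or different (see
\cite{CG85,MWX}), and in that case we make no claim about it.

\begin{theorem}\label{t2}
Let $(M,g(t))$ be as in Theorem \ref{t1}, with $n=4$. Then $\chi(M)\ge0$, with
equality exactly when $g(t)$ collapses along a subsequence. If $M$ is
oriented, then
\[
2\chi(M)\ge\frac1{16\pi^2}\Big|\int_M(|W^+|^2-|W^-|^2)\,dv_{g(0)}\Big|.
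\]
\end{theorem}

When $\chi(M)\neq0$, no volume is lost in the thin part.

\begin{theorem}\label{t3}
In Theorem \ref{t2}, suppose that $\chi(M)\ne0$. Then one can find $N\ge1$,
times $t_k\to\infty$, and pointed domains $(U_{k,l},p_{k,l})$ in $M$,
$1\le l\le N$, such that as $k\to\infty$:
\begin{itemize}
\item[(i)] $\dist_{g(t_k)}(p_{k,l},p_{k,l'})\to\infty$ whenever $l\ne l'$;
\item[(ii)] each $(U_{k,l},g(t_k),p_{k,l})$ has a complete negative Einstein
manifold as its $C^\infty_{loc}$ limit;
\item[(iii)] $\Vol_{g(t_k)}\big(M\setminus\bigcup_lU_{k,l}\big)\to0$.
\end{itemize}
\end{theorem}

Closed manifolds and fibred cusps are discussed in Remarks \ref{closed} and
\ref{cusp}.

Let us explain how the proof differs from that of \cite{FZZ2}. The central
difficulty is to exclude $\liminf r>0$. In \cite{FZZ2} one shows that the
unnormalized flow is then of Type I, extracts a shrinking soliton by Naber's
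theorem \cite{Na}, bounds its entropy by the work of Carrillo and Ni
\cite{CN}, and deduces that it is noncollapsed and has infinite volume. We
take no limit and use neither solitons nor entropy. At a late time, the
reduced volumes based at $N$ equally spaced points of a minimizing geodesic
are each bounded below independently of $N$, while their sum is at most a
constant times $\Vol(M)$. This bounds the diameter. The comparison of reduced
volumes at two scales is Perelman's noncollapsing argument \cite[\S7.3]{Pe},
and the use of stationary paths under a Type I bound goes back at least to
\cite{Na}.

Next, one differential inequality replaces the separate treatments of
$\liminf r=0$ and $\liminf r<0$. It condenses the scalar curvature estimates
of \cite{H99,FZZ1,FZZ2}.

Finally, as in \cite{FZZ1,FZZ2}, we measure the thin part by integrating $\cP$
over it. Estimates of this kind are usually obtained by cutting along a
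hypersurface compatible with the collapsing structure \cite{CT,Hu}. We prove
the estimate directly, by the chopping method of Cheeger and Gromov
\cite{CG91} followed by a doubling (compare also the chopping lemma in
\cite[\S3]{So}). No equivariance is needed. From collapsing theory we use only
that a closed collapsed manifold has Euler characteristic zero.

Section 2 collects the standard facts that we quote. Theorem \ref{t1} is
proved in Section 3, and Theorems \ref{t2} and \ref{t3} in Section 4.

\section{Preliminaries}

Throughout, $g(t)$ is a complete non-singular solution of finite volume, and
$C$ denotes positive constants independent of time. We write $d_t$, $B_t$,
$dv_t$ for the distance, balls and measure of $g(t)$. Since $R$, $r$ and
$\partial_tg$ are bounded, $g(t)$ and $g(t')$ are uniformly equivalent for
$|t-t'|\le1$. Since $\partial_t\,dv=(r-R)\,dv$, the volume is constant, and we
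rescale so that it equals $1$.

By Shi's estimates \cite{Sh}, each $|\nabla^mRm|$ is bounded on
$M\times[t_0,\infty)$ for every $t_0>0$. Under a curvature bound, the
injectivity radius at a point is small if and only if the unit ball there has
small volume \cite{CGT}. Hence, if $t_k\to\infty$ and $\Vol B_{t_k}(p_k,1)$ is
bounded away from zero, a subsequence of $(M,g(t_k),p_k)$ converges smoothly
to a complete manifold \cite{H95}.

We use Stokes' theorem in Gaffney's form \cite{Ga}: on a complete manifold of
finite volume, $\int\operatorname{div}X=0$ if $X$ and $\operatorname{div}X$
are bounded. To see this, integrate against cutoff functions whose gradients
tend uniformly to zero.

Put
\[
\psi(t)=\exp\Big(-\frac2n\int_0^tr\Big),\qquad s(t)=\int_0^t\psi .
\]
Then $\tilde g(s)=\psi(t)g(t)$ solves $\partial_s\tilde g=-2Ric(\tilde g)$.
Choose $b>0$ with $R\ge-1/b$ at time $0$. The maximum principle for complete
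flows of bounded curvature \cite{CLN} gives $\tilde R\ge-1/(b+2s/n)$, that is,
\begin{equation}\label{barrier}
R\ge f:=-\frac{\psi}{b+2s/n},\qquad\text{and}\qquad f'=\frac2nf(f-r).
\end{equation}

Fix $x\in M$ and $T>0$, and let $\tau(t)=\int_t^T\psi$. In terms of $g(t)$,
the reduced distance of $\tilde g$ based at $(x,s(T))$, and its reduced volume
without the factor $(4\pi)^{-n/2}$, are
\begin{align*}
\ell_x(y,t)&=\frac1{2\sqrt{\tau(t)}}\inf_\gamma\int_t^T
\sqrt{\tau(u)}\,\big(R+|\gamma'|^2\big)_{g(u)}\,du,\\
V_x(t)&=\Big(\frac{\psi(t)}{\tau(t)}\Big)^{n/2}\int_Me^{-\ell_x(y,t)}\,dv_t(y).
\end{align*}
The infimum is over paths with $\gamma(t)=y$ and $\gamma(T)=x$.

The next two theorems are our main outside tools. Both already underlie
\cite{FZZ2}, the first through Naber's theorem.

\begin{theorem}[{Perelman \cite[\S7]{Pe}; see also \cite[Theorem 4.5]{Ye}}]
\label{mono}
$V_x(t)$ is nondecreasing on $[0,T)$.
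\end{theorem}

\begin{theorem}[Cheeger-Gromov \cite{CG}]\label{vanish}
For each $\Lambda$ there is $v>0$ such that a closed Riemannian $4$-manifold
with $|Rm|\le\Lambda$, all of whose unit balls have volume at most $v$, has
Euler characteristic zero.
\end{theorem}

\section{Finite volume non-singular solutions}

Theorem \ref{t1} rests on two lemmas, in which $M$ may be compact or not.

\begin{lemma}\label{einstein}
If $\liminf_{t\to\infty}r(t)\le0$, then there are $c\ge0$ and $t_k\to\infty$
with
\begin{equation}\label{L2}
\int_M\Big|Ric+\frac cng\Big|^2dv_{t_k}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=r-f=\int_M(R-f)\,dv\ge0$. By \eqref{barrier},
$(\log|f|)'=-\frac2nh$, so $f$ increases to a limit $-c\le0$. Moreover
$\liminf h=0$. Otherwise $f\to0$, and then $\liminf r=\liminf h>0$.

The evolution equation of the scalar curvature gives
\[
\partial_t(R-f)=\triangle R+2|Ric^o|^2+\frac2n(R+f-r)(R-f).
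\]
Since $0\le R-f\le C$, we also have
$|Ric-\frac fng|^2\le|Ric^o|^2+C(R-f)$. Integrate over $M$, using
$\partial_t\,dv=(r-R)\,dv$ and $\int\triangle R=0$. For $t\ge1$ we get
\[
h'+Ch\ge D(t):=\int_M\Big|Ric-\frac fng\Big|^2dv_t .
\]
Thus $\int_{t-1}^tD\le e^Ch(t)$ for $t\ge2$, and so $\liminf D=0$.
\end{proof}

The second lemma is the main step. Its proof is given at the end of the
section.

\begin{lemma}\label{key}
If $\liminf_{t\to\infty}r(t)>0$, then the diameter of $g(t)$ is uniformly
bounded for large $t$. In particular, $M$ is compact.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
As $M$ is noncompact, the two lemmas provide $c\ge0$ and $t_k$ satisfying
\eqref{L2}. Suppose that $g(t_k)$ does not collapse. Along a subsequence,
choose any points $p_k$ with $\Vol B_{t_k}(p_k,1)$ bounded away from zero. A
further subsequence of $(M,g(t_k),p_k)$ converges to a complete noncompact
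manifold of volume at most $1$, on which $Ric=-\frac cng$ by \eqref{L2}. By
the theorem of Calabi and Yau \cite{Ya}, a complete noncompact manifold with
$Ric\ge0$ has infinite volume. Hence $c>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
After shifting time, assume that $r\ge\delta>0$ on $[0,\infty)$. Fix $p\in M$,
an integer $N\ge1$, and a time $T\ge2$ with $e^{\delta T/n}\ge N^2$. All
constants below are independent of $N$ and $T$. Since
$e^{-Ct}\le\psi(t)\le e^{-2\delta t/n}$,
\begin{equation}\label{tau}
\sqrt{\tau(t)}\le Ce^{-\delta t/n},\qquad \tau(0)\ge C^{-1}.
\end{equation}

Let $d_T(p,x)\le N$ and $y\in B_0(p,1)$. Consider the path that runs from $y$
to $p$ along a minimizing $g(0)$-geodesic during $[0,1]$, stays at $p$ during
$[1,T-1]$, and runs from $p$ to $x$ along a minimizing $g(T)$-geodesic during
$[T-1,T]$. By \eqref{tau}, it shows that
\[
\ell_x(y,0)\le C\Big(1+\int_0^Te^{-\delta u/n}du+N^2e^{-\delta T/n}\Big)\le C .
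\]
Integrating over $B_0(p,1)$, we obtain a constant $\kappa>0$ with
\begin{equation}\label{lower}
V_x(0)\ge\kappa\qquad\text{whenever }d_T(p,x)\le N.
\end{equation}

For $u\in[T-1,T]$, the metric $g(u)$ is comparable to $g(T)$, the number
$\psi(u)$ to $\psi(T)$, and hence $\tau(u)$ to $\psi(T)(T-u)$. By the
Cauchy-Schwarz inequality, every path from $y$ to $x$ on this interval
satisfies
\[
d_T(x,y)^2\le2\int_{T-1}^T\sqrt{T-u}\,|\gamma'|^2_{g(T)}\,du .
\]
It follows that, for all $x,y\in M$,
\[
\ell_x(y,T-1)\ge C^{-1}d_T(x,y)^2-C\ge d_T(x,y)-C',
\]
and therefore
\begin{equation}\label{upper}
V_x(T-1)\le C\int_Me^{-d_T(x,y)}\,dv_T(y).
\end{equation}

Suppose that $M\ne B_T(p,N)$. Then there are points $x_1,\dots,x_N$ with
$d_T(p,x_j)=j$. For every $y$,
\[
\sum_{j=1}^Ne^{-d_T(x_j,y)}\le\sum_{j\in\mathbb Z}e^{-|d_T(p,y)-j|}\le4 .
\]
Now \eqref{lower}, Theorem \ref{mono} and \eqref{upper} give
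\[
N\kappa\le\sum_{j=1}^NV_{x_j}(0)\le\sum_{j=1}^NV_{x_j}(T-1)\le4C\Vol(M)=4C .
\]
So if we fix $N>4C/\kappa$, then $M=B_T(p,N)$ for all large $T$.
\end{proof}

\section{Finite volume non-singular solutions on $4$-manifolds}

Now let $M$ be noncompact of dimension $4$. Write
$\oB(A,a)=\{\dist(\cdot,A)\le a\}$. The following lemma does not involve the
flow, and we prove it after the two theorems.

\begin{lemma}\label{collar}
Let $(M^4,g)$ be complete, with $|\nabla^mRm|\le C_m$ for all $m\ge0$. There
are $\varepsilon,C>0$, depending only on the $C_m$, such that every compact
set $A$ lies in a compact $4$-dimensional submanifold with boundary $Z$
satisfying
\[
\Big|\chi(Z)-\int_A\cP\,dv\Big|\le C\Vol\big(\oB(A,1)\setminus A\big).
\]
If $\Vol B(x,1)\le\varepsilon$ for every $x\in A$, then also $\chi(Z)=0$.
\end{lemma}

The lemma applies to $g(t)$ for each $t>0$. Taking $A=\oB(p,j)$ with
$j\to\infty$, we find $\chi(Z_j)\to\int_M\cP\,dv_t$. So this integral is an
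integer and equals $\chi(Z_j)$ for large $j$. It is continuous in $t\ge0$ by
dominated convergence, and hence equals $\chi(M)$ for all $t$.

For $t\ge1$ the constants $\varepsilon,C$ can be chosen independent of $t$.
Call $x$ \textit{thin} at time $t$ if $\Vol B_t(x,1)\le\varepsilon$, and
\textit{thick} otherwise. Every closed set $A$ of thin points satisfies
\begin{equation}\label{thin}
\Big|\int_A\cP\,dv_t\Big|\le C\Vol\big(\oB(A,1)\setminus A\big).
\end{equation}
Indeed, apply the lemma to $A\cap\oB(p,j)$. This enlarges the right side by at
most $C\Vol(M\setminus\oB(p,j))$, which tends to zero as $j\to\infty$.

Fix $c$ and $t_k\ge1$ as in \eqref{L2}. The formula for $\cP$ and the
curvature bound give
\begin{equation}\label{L1}
\int_M\Big|\cP-\frac{|W|^2}{32\pi^2}-\frac{c^2}{192\pi^2}\Big|\,dv_{t_k}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{L1},
\begin{equation}\label{identity}
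2\chi(M)=\frac{c^2}{96\pi^2}
+\lim_{k\to\infty}\frac1{16\pi^2}\int_M|W|^2\,dv_{t_k}\ge0 .
\end{equation}
If $\chi(M)=0$, then $c=0$, and $g(t_k)$ collapses by the proof of Theorem
\ref{t1}. Conversely, if the flow collapses along a subsequence, then at some
time all points are thin, and \eqref{thin} with $A=M$ gives $\chi(M)=0$.

The last assertion follows from \eqref{identity} once we know that
$\int_M(|W^+|^2-|W^-|^2)\,dv_t$ is constant. The integrand is a fixed multiple
of the Pontryagin form $\tr(\Omega\wedge\Omega)$, and
\[
\partial_t\tr(\Omega\wedge\Omega)=2\,d\tr(\partial_t\Gamma\wedge\Omega),
\qquad|\partial_t\Gamma|\le C|\nabla Ric|,
\]
where $\Gamma$ is the Levi-Civita connection and $\Omega$ its curvature. By
Shi's estimates and Stokes' theorem, the integral has derivative zero for
$t>0$. It is continuous at $t=0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
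Since $\chi(M)\ne0$, there are thick points at each time $t_k$, by
\eqref{thin}. Take a maximal family of disjoint unit balls with thick centres.
It has at most $1/\varepsilon$ members. After passing to a subsequence, their
number is constant, and the distance between any two centres either stays
bounded or tends to infinity. Keep one centre from each class of centres at
bounded distance from one another. The resulting points
$p_{k,1},\dots,p_{k,N}$ satisfy (i). By maximality, the function
\[
\rho_k=\min_ld_{t_k}(p_{k,l},\cdot)
\]
is bounded on the thick points, uniformly in $k$. By the proof of Theorem
\ref{t1}, $c>0$, and along a further subsequence each $(M,g(t_k),p_{k,l})$
converges to a complete negative Einstein manifold.

Choose integers $m_k\to\infty$ such that, for large $k$, the points $p_{k,l}$
are more than $4m_k$ apart. The shells $\{j-1\le\rho_k<j\}$ with
$m_k<j\le2m_k$ are disjoint, so one of them, with $j=j_k$ say, has volume at
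most $1/m_k$. The disjoint balls $U_{k,l}=B_{t_k}(p_{k,l},j_k)$ satisfy (ii),
because $j_k\to\infty$. For large $k$, their complement
$A_k=\{\rho_k\ge j_k\}$ consists of thin points. By \eqref{L1} and
\eqref{thin},
\[
\frac{c^2}{192\pi^2}\Vol(A_k)\le\int_{A_k}\cP\,dv_{t_k}+o(1)
\le\frac C{m_k}+o(1).
\]
Since $c>0$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{collar}]
Call a constant \textit{uniform} if it depends only on the $C_m$, and a
function \textit{tame} if each of its $C^m$ norms has a uniform bound. On a
ball of uniform radius in $T_xM$, the metric $\exp_x^*g$ is uniformly
equivalent to the Euclidean one, with uniform bounds on all derivatives
\cite{H95}. Fix a much smaller uniform radius $a\le1/50$.

For a closed set $E$, let $\varphi_E(x)$ be the average of
$\mathbf 1_{\oB(E,2a)}\circ\exp_x$ against a fixed smooth radial probability
density supported in $\{|v|\le a\}\subset T_xM$. Then $\varphi_E=1$ on
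$\oB(E,a)$ and $\varphi_E=0$ outside $\oB(E,3a)$. It is tame, because its lift
to the balls above is the integral of a bounded function against a kernel with
uniformly bounded derivatives.

\smallskip
\textit{Step 1: cutting.} Let $\rho=\dist(\cdot,A)$. We construct a tame
function $F$ and a uniform $\eta>0$ such that
\begin{equation}\label{transverse}
\begin{gathered}
F=1\ \text{ on }\{\rho\le\tfrac13\},\qquad
F=-1\ \text{ on }\{\rho\ge\tfrac23\},\\
|F|+|\nabla F|\ge\eta\ \text{ on }M.
\end{gathered}
\end{equation}

We use the following observation. Suppose we are given $\beta_0>0$ and a
family of functions on the Euclidean ball $\{|v|<2a\}$ that is bounded in each
$C^m$. Then there is $\eta'>0$ such that every member $u$ admits a constant
$\beta$ with $|\beta|\le\beta_0$ and $|u+\beta|+|du|\ge\eta'$ on
$\{|v|\le a\}$. For a single smooth function this is Sard's theorem. The same
$\beta$ works, with $\eta'/2$, for all $C^1$-nearby functions, and the family
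has compact closure in $C^\infty_{loc}$.

Start with $F=2\varphi_{\oB(A,1/2)}-1$ and $\eta=1$. Then $|F|=1$ outside
$S=\{\frac12\le\rho\le\frac12+3a\}$. Take a maximal $a$-separated set
$\{x_i\}$ in $S$. The balls $B_i=\oB(x_i,a)$ cover $S$, and
$\varphi_i=\varphi_{\{x_i\}}$ equals $1$ on $B_i$. By the Bishop-Gromov
inequality, the indices split into a uniformly bounded number of classes
within each of which the $\varphi_i$ have disjoint supports.

We treat the classes in turn. Suppose that $F$ is tame, and that
$|F|+|\nabla F|\ge\eta$ outside $S$ and on the balls already treated. For each
$i$ in the next class, apply the observation to $F\circ\exp_{x_i}$. It gives a
uniform $\eta'>0$ and constants $\beta_i$ with
\[
|\beta_i|(\varphi_i+|\nabla\varphi_i|)\le\eta/2\ \text{ on }M,\qquad
|F+\beta_i|+|\nabla F|\ge\eta'\ \text{ on }B_i.
\]
Replace $F$ by $F+\sum\beta_i\varphi_i$ and $\eta$ by $\min(\eta/2,\eta')$.
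All changes take place in $\{\frac13<\rho<\frac23\}$, so after the last class
we have \eqref{transverse}.

\smallskip
\textit{Step 2: doubling.} Let $Z=\{F\ge0\}$. Its double is the closed
hypersurface
\[
\Sigma=\{G=0\}\subset M\times\mathbb R,\qquad G(x,y)=y^2-F(x).
\]
Since $\partial Z$ is a closed $3$-manifold, $\chi(\Sigma)=2\chi(Z)$. On
$\Sigma$ we have $|\nabla G|^2=4F+|\nabla F|^2$ and $F\ge0$, and $\nabla^2G$
is uniformly bounded everywhere. By \eqref{transverse}, $|\nabla G|$ therefore
lies between uniform positive constants on a neighbourhood of $\Sigma$ of
uniform width. The Gauss equation then bounds the curvature of $\Sigma$
uniformly.

For a small uniform $\theta>0$, the flow of $\nabla G/|\nabla G|^2$ maps
$\Sigma\times[0,\theta]$ into $M\times\mathbb R$ with Jacobian uniformly
bounded below, and moves points by at most $\frac14$. This map is injective,
because $G$ records the flow time. As $|y|$ is uniformly bounded on its image,
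every closed set $E\subset M$ satisfies
\begin{equation}\label{tube}
\Vol\big(\Sigma\cap(E\times\mathbb R)\big)\le C\Vol\oB(E,\tfrac14).
\end{equation}

Over $\{\rho\le\frac13\}$, the hypersurface consists of two isometric copies
of that set. The rest of $\Sigma$ lies over $\{\frac13\le\rho\le\frac23\}$, so
by \eqref{tube} its volume is at most $C\Vol\{0<\rho\le1\}$. The
Gauss-Bonnet-Chern theorem for the closed manifold $\Sigma$ now gives
\[
\Big|2\chi(Z)-2\int_A\cP\,dv\Big|\le C\Vol\{0<\rho\le1\}.
\]

Finally, each unit ball of $\Sigma$ lies over $\oB(x,\frac53)$ for some
$x\in A$. By \eqref{tube} and the Bishop-Gromov inequality, its volume is at
most $C\Vol B(x,1)$. So if $\Vol B(x,1)\le\varepsilon$ on $A$ for a
sufficiently small uniform $\varepsilon$, Theorem \ref{vanish} applies to each
component of $\Sigma$, and $\chi(Z)=0$.
\end{proof}

\begin{remark}\label{closed}
The wording of \cite[Theorems 1.2 and 1.3]{FZZ2} also allows closed manifolds.
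The flat torus and the round sphere show that the collapsing criterion and the
decomposition then fail. An inequality does survive. Let $M^4$ be closed and
oriented. If $\liminf r\le0$, then \eqref{identity} gives
$2\chi(M)\ge3|\sig(M)|$. If $\liminf r>0$, follow Ilmanen and Knopf \cite{IK}
and evolve a closed $1$-form $\alpha$ by the Hodge heat equation. Its periods
are constant, and
$(\partial_t-\triangle)|\alpha|^2\le-\frac r2|\alpha|^2$, so
$\sup|\alpha|\to0$. By Lemma \ref{key}, $\pi_1(M)$ is generated at all large
times by loops of uniformly bounded length. The periods of an integral class
must therefore vanish. Hence $b_1=0$ and $\chi(M)=2+b_2$.

In both cases $\chi(M)\ge|\sig(M)|$. This contains the inequality of
\cite[Theorem 1.2]{FZZ2} for closed $M$, when $W$ is normed as an endomorphism
of $\Lambda^2$, as it is in the proof given there. With the tensor norm, that
inequality would include the Hitchin-Thorpe inequality for closed shrinking
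solitons, which we do not claim.
\end{remark}

\begin{remark}\label{cusp}
Suppose that $M^4$ is oriented and $g(0)$ is asymptotic to a fibred cusp. The
formulas of Dai and Wei \cite{DW} turn Theorem \ref{t2} into
\[
2\chi(M)\ge3\big|\sig(M)+\tfrac12\,{\rm a}\lim\eta(\partial\overline M)\big|,
\]
where ${\rm a}\lim\eta$ is the adiabatic limit of the $\eta$-invariant. If
$\chi(M)\ne0$, then $c>0$, and \eqref{identity} makes the inequality strict,
as in \cite[Theorem 1.4]{FZZ2}. The condition $\chi(M)\ne0$ is needed. On the
product of a cusped hyperbolic surface and a flat torus, the Ricci flow
$(1+2s)g_{hyp}+g_{T^2}$ normalizes to a non-singular solution, and $\chi=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CN} J. Carrillo and L. Ni, \textit{Sharp logarithmic Sobolev
inequalities on gradient solitons and applications}, Comm. Anal. Geom. 17
(2009), 721--753.

\bibitem{CG85} J. Cheeger and M. Gromov, \textit{On the characteristic numbers
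of complete manifolds of bounded curvature and finite volume}, in Differential
Geometry and Complex Analysis, Springer, 1985, 115--154.

\bibitem{CG} J. Cheeger and M. Gromov, \textit{Collapsing Riemannian manifolds
while keeping their curvature bounded I, II}, J. Differential Geom. 23 (1986),
309--346; 32 (1990), 269--298.

\bibitem{CG91} J. Cheeger and M. Gromov, \textit{Chopping Riemannian
manifolds}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math.
52, 1991, 85--94.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \textit{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CT} J. Cheeger and G. Tian, \textit{Curvature and injectivity radius
estimates for Einstein $4$-manifolds}, J. Amer. Math. Soc. 19 (2006), 487--525.

\bibitem{CLN} B. Chow, P. Lu and L. Ni, \textit{Hamilton's Ricci Flow}, Grad.
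Stud. Math. 77, Amer. Math. Soc., 2006.

\bibitem{DW} X. Dai and G. Wei, \textit{Hitchin-Thorpe inequality for
noncompact Einstein $4$-manifolds}, Adv. Math. 214 (2007), 551--570.

\bibitem{FZZ1} F. Fang, Y. Zhang and Z. Zhang, \textit{Non-singular solutions
to the normalized Ricci flow equation}, Math. Ann. 340 (2008), 647--674.

\bibitem{FZZ2} F. Fang, Z. Zhang and Y. Zhang, \textit{Non-singular solutions
of normalized Ricci flow on noncompact manifolds of finite volume},
arXiv:0811.4028.

\bibitem{Ga} M. Gaffney, \textit{A special Stokes's theorem for complete
Riemannian manifolds}, Ann. of Math. 60 (1954), 140--145.

\bibitem{H95} R. Hamilton, \textit{A compactness property for solutions of the
Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{H99} R. Hamilton, \textit{Non-singular solutions of the Ricci flow on
three-manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.

\bibitem{Hu} S. Huang, \textit{$\epsilon$-regularity and structure of
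$4$-dimensional shrinking Ricci solitons}, arXiv:1705.08886.

\bibitem{IK} T. Ilmanen and D. Knopf, \textit{A lower bound for the diameter of
solutions to the Ricci flow with nonzero $H^1(M^n;\mathbb R)$}, Math. Res.
Lett. 10 (2003), 161--168.

\bibitem{MWX} J. Mei, H. Wang and H. Xu, \textit{An elementary proof of
$\mathrm{MinVol}(\mathbb R^n)=0$ for $n\ge3$}, An. Acad. Brasil. Ci\^enc. 80
(2008), 597--616.

\bibitem{Na} A. Naber, \textit{Noncompact shrinking four solitons with
nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem{Pe} G. Perelman, \textit{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem{Sh} W.-X. Shi, \textit{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{So} A. Song, \textit{Essential minimal volume of Einstein
$4$-manifolds}, arXiv:2103.05659.

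\bibitem{Ya} S.-T. Yau, \textit{Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J.
25 (1976), 659--670.

\bibitem{Ye} R. Ye, \textit{On the $l$-function and the reduced volume of
Perelman I}, Trans. Amer. Math. Soc. 360 (2008), 507--531; arXiv:math/0609320.

\bibitem{Zh} Q. S. Zhang, \textit{A note on convergence of noncompact
nonsingular solutions of the Ricci flow}, arXiv:2009.06892.

\end{thebibliography}

\end{document}
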